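# A short proof of the Yampolsky–Zakeri mating theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that two quadratic polynomials with fixed Siegel disks of bounded type rotation numbers $\theta$ and $\nu\ne1-\theta$ are conformally mateable. The main step is a weighted hyperbolic metric, defined outside the Siegel disks, which no inverse branch expands. It is checked for a single iterate and replaces the puzzles and complex a priori bounds. The same estimate proves Petersen's local connectivity theorem.

## 1. Introduction

Let $f_\theta(z)=z^2+c_\theta$ be the quadratic polynomial with a fixed point of multiplier $e^{2\pi i\theta}$. Put $f_1=f_\theta$ and $f_2=f_\nu$, with filled Julia sets $K_1,K_2$. When these are locally connected, let $\gamma_i(t)$ be the landing point of the external ray of $f_i$ at angle $t\in\mathbb R/\mathbb Z$. Define
$$X=(K_1\sqcup K_2)/\!\sim,$$
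where $\sim$ is the equivalence relation generated by $\gamma_1(t)\sim\gamma_2(-t)$. The two polynomials induce a self-map of $X$.

**Theorem 1** (Yampolsky–Zakeri [YZ]). *Let $0<\theta,\nu<1$ be irrationals of bounded type with $\theta\neq1-\nu$. There is a homeomorphism $X\to\widehat{\mathbb C}$, conformal on the interiors of $K_1$ and $K_2$, which conjugates the induced map to a quadratic rational map $F$. Any two such rational maps are Möbius conjugate.*

### Previous work

The proof in [YZ] starts from Petersen's theorem that $K_i$ is locally connected [P1] (see also [Y]). It constructs a Blaschke model for $F$, builds puzzles, and proves complex a priori bounds to show that limbs shrink. It then identifies the gluing using spines and itineraries.

Wang, Yang, Zhang and Zhang [WYZZ] proved, without puzzles, that pullbacks shrink near bounded type Siegel disks for a much larger class of rational maps. Their argument uses Zhang's quasidisk theorem [Z] and a long analysis of sequences of pulled-back arcs. Fu–Yang [FY] and Fu–Zhang [FZ] use that shrinking lemma to mate Siegel polynomials with parabolic and with postcritically finite ones. For polynomials, Dudko and Lim [DL] recently bounded the geometry of the preimages of the Siegel disk uniformly in the rotation number, by different methods.

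### What is new

The contribution is the proof, which has two new parts.

1. **A one-step inequality (Theorem 6).** We multiply the hyperbolic metric by a small power of an explicit weight and show that $F^{-1}$ does not expand the result. All inverse branches of all iterates are therefore uniformly Hölder up to the Siegel boundaries, and they shrink. No closest returns or long orbit segments are analysed.
2. **A direct identification of the gluing (§5, Steps 4 and 5).** On the universal cover of the annulus between the Siegel disks, $F^{-1}$ is a single map, injective except over the critical points. This fact replaces addresses, limbs, wakes, spines and itineraries.

Several ideas are borrowed.

- The Blaschke family in §2 is that of [YZ]. We verify what we need from a closed formula.
- Hyperbolic contraction caused by a nearby preimage of the Siegel disk appears in [P1, Mc, WYZZ].
- Our use of harmonic measure is Löwner's lemma. It is the principle behind the hyperbolic neighborhoods of intervals in [Y, YZ, WYZZ]. Our measure $\mu$ is the "dynamical length" of [WYZZ].
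- Obtaining a semiconjugacy by pulling back homeomorphisms is the method of Rees and Shishikura [R, S], also used in [FZ].

### Results used

We use textbook complex analysis and dynamics [Mi], including Siegel's linearization theorem, together with the following.

**(A)** (Herman–Świątek; see [P2].) An orientation-preserving real-analytic circle homeomorphism, with critical points allowed, whose rotation number is irrational of bounded type is quasisymmetrically conjugate to a rotation.

**(B)** (From (A), by the Douady–Ghys surgery [D].) For $\theta$ of bounded type, the Siegel disk of $f_\theta$ is a quasidisk with the critical point $0$ on its boundary.

**(C)** (Quasiconformal maps [LV, H].) We use the measurable Riemann mapping theorem and three standard facts.

- Quasisymmetric circle maps extend quasiconformally to the disk.
- A conformal map between domains bounded by one or two disjoint quasicircles extends to a quasiconformal homeomorphism of the sphere.
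- Quasiconformal homeomorphisms of the sphere are quasisymmetric in the chordal metric, with power-law distortion of ratios of distances.

No result of [YZ], [P1], [Y], [Z] or [WYZZ] is assumed.

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the map and on constants already fixed. We write $a\asymp b$ if $a\lesssim b\lesssim a$. Composition is often written as juxtaposition.

## 2. The rational map

Put $\lambda_1=e^{2\pi i\theta}$ and $\lambda_2=e^{2\pi i\nu}$, so that $\lambda_1\lambda_2\ne1$. Suppose a quadratic rational map has two distinct fixed points with multipliers $\lambda_1,\lambda_2$. Moving them to $0,\infty$ and rescaling turns the map into
$$F(z)=z\,\frac{z+\lambda_1}{\lambda_2z+1}.$$
Every mating as in Theorem 1 has two such fixed points. This proves the uniqueness assertion.

**Proposition 2.** *The Siegel disks $\Delta_1\ni0$ and $\Delta_2\ni\infty$ of $F$ are quasidisks with disjoint closures. Each has a critical point on its boundary.*

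*Proof.* Let $\mathbb T=\partial\mathbb D$. For $\kappa\in\mathbb T\setminus\{1\}$ put
$$N=z^2+(\bar\kappa-3)z+\kappa,\qquad N^*=z^2+\kappa(\kappa-3)z+\kappa,$$
$$b_\kappa(z)=\bar\lambda_2\,\frac{zN}{N^*}=\bar\lambda_2\Big(\bar\kappa+\frac{(z-1)^3}{N^*}\Big).$$
On $\mathbb T$ we have $N^*=\kappa z^2\overline N$ and $|N|\ge|\kappa-3|-2>0$. So $b_\kappa$ preserves $\mathbb T$, and differentiation gives, on $\mathbb T$,
$$\frac{zb_\kappa'(z)}{b_\kappa(z)}=\frac{|z-1|^2\,\big(6-4\operatorname{Re}\kappa-2\operatorname{Re}(\bar\kappa z)\big)}{|N|^2}.$$
This is positive for $z\ne1$, and $1$ is the only preimage of $b_\kappa(1)$. Hence $b_\kappa|_{\mathbb T}$ is an orientation-preserving homeomorphism.

As $\kappa\to1$, these homeomorphisms converge pointwise, hence uniformly by monotonicity, to the rotation $b_1(z)=\bar\lambda_2z$. As $\kappa$ goes once around $\mathbb T$, the point $b_\kappa(1)=\bar\lambda_2\bar\kappa$ goes once around in the opposite direction. The translation number of a continuously chosen lift therefore changes by $-1$. So some $b=b_\kappa$ has rotation number $\theta$, and $\kappa\ne1$ because $\theta\ne1-\nu$.

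Now perform the Douady–Ghys surgery. By (A) and (C), there is a quasiconformal homeomorphism $Q$ of $\overline{\mathbb D}$ with $Qb=\lambda_1Q$ on $\mathbb T$. Replace $b$ on $\mathbb D$ by $z\mapsto Q^{-1}(\lambda_1Q(z))$. The new map is quasiregular. It has degree two, since its poles are $\infty$ and the single zero of $N^*$ outside $\overline{\mathbb D}$ (Rouché).

Spread the conformal structure of $Q$ from $\mathbb D$ to its iterated preimages by the holomorphic first-entry maps. Use the standard structure elsewhere. The result is invariant and has bounded dilatation. It is standard near $\infty$, which is a Siegel point of $b$ with multiplier $\lambda_2$.

Straightening gives a quadratic rational map with distinct fixed points of multipliers $\lambda_1,\lambda_2$, which we may take to be $F$. The image of $\mathbb D$ is a quasidisk on which $F$ is conformally conjugate to $z\mapsto\lambda_1z$. The image of $1$ is critical, because $b$ has local degree three at $1$ and so is not injective on the exterior part of any neighborhood of $1$. This quasidisk is therefore all of $\Delta_1$. Exchanging $\theta$ and $\nu$ gives the same conclusion for $\Delta_2$.

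Every orbit in $\partial\Delta_i$ is dense in $\partial\Delta_i$. If the two boundaries met, they would coincide. Then $\overline\Delta_1\cup\overline\Delta_2$ would be the sphere and $F$ would be injective, which is false. ∎

## 3. The inverse map on a strip

This section is topological. Let $f$ be an orientation-preserving branched self-covering of a sphere, of degree two. Write $x\mapsto-x$ for its deck involution, whose fixed points are the two critical points.

Let $\Delta_1,\Delta_2$ be Jordan domains with disjoint closures, such that $f(\Delta_i)\subset\Delta_i$ and each $\overline\Delta_i$ contains a critical point. Let $A$ be the open annulus between them. Then $f^{-1}(A)\subset A$ and $f^{-1}(\overline A)\subset\overline A$.

Let $S$ be an open horizontal strip, and let $\Pi:\overline S\to\overline A$ be an orientation-preserving universal covering. We take the deck group to be the integer translations, with the lower boundary line covering $\partial\Delta_1$. Unless stated otherwise, "lift" refers to $\Pi$.

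**Lemma 3.** *There is a continuous map $g:\overline S\to\overline S$ with $g(S)\subset S$ and*
$$f\Pi g=\Pi,\qquad \Pi g(\zeta+1)=-\Pi g(\zeta),\qquad g(\zeta+2)=g(\zeta)+1.\tag{1}$$
*It has the following properties.*

*(a) $|g(\zeta)-g(\zeta')|\le\frac12|\zeta-\zeta'|+C$ for a constant $C$.*

*(b) If $g(\zeta)=g(\zeta')$ and $\Pi g(\zeta)$ is not critical, then $\zeta=\zeta'$.*

*(c) $g^n(\overline S)=\Pi^{-1}(f^{-n}(\overline A))$. If a path $\ell$ in $f^{-1}(\overline A)$ avoids the critical points, then every lift of $\ell$ is the $g$-image of a lift of $f\ell$.*

*Proof.* A core curve of $A$ separates the two critical values, so its preimage is one Jordan curve covering it twice. The sides of the new curve are the preimages of the corresponding sides of the old one. They therefore contain $\overline\Delta_1$ and $\overline\Delta_2$ respectively, and the two oriented curves are homotopic in $A$.

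Lift $\Pi|_S$ through the covering $f:f^{-1}(A)\to A$, and then through $\Pi$. This gives $g:S\to S$, and the preceding paragraph gives (1). At $\zeta\in\partial S$, the cluster set of $\Pi g$ is connected and lies in the finite set $f^{-1}(\Pi\zeta)$. So $\Pi g$, and hence $g$, extends continuously to $\overline S$.

(a) The function $g(\zeta)-\zeta/2$ is periodic, hence bounded.

(b) The first identity in (1) shows that $\zeta'-\zeta$ is an integer. The second shows that it is even, and the third that it is zero.

(c) Given $\xi$ with $f\Pi\xi\in\overline A$, choose $\zeta$ over $f\Pi\xi$. After adding $1$ to $\zeta$ if necessary, $\Pi g(\zeta)=\Pi\xi$. After adding an even integer, $g(\zeta)=\xi$. Induction gives the first assertion, and uniqueness of path lifting gives the second. ∎

## 4. The weighted metric

We treat two situations together.

- The map $f$ is $F$, conjugated so that its critical points are $0$ and $\infty$, and $\Delta_1,\Delta_2$ are its Siegel disks.
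- The map $f$ is $f_\theta$, with Siegel disk $\Delta_1$, and $\Delta_2\ni\infty$ is the outside of an equipotential.

By Proposition 2 and (B), §3 applies and $A$ is bounded by quasicircles. Choose $\Pi$ holomorphic on $S$, so that $g$ is holomorphic on $S$.

### 4.1. Elementary geometry

Let $\chi$ be the chordal metric. Balls $B(\cdot,\cdot)$ are chordal on the sphere and Euclidean in the plane of $S$. Put
$$r(x)=\chi(x,-x),\qquad d(x)=\chi(x,\partial A),\qquad\delta(\zeta)=\operatorname{dist}(\zeta,\partial S).$$
Since $f(z)$ is a Möbius function of $z^2$, the formula for $\chi$ gives
$$\chi(fx,fy)\asymp\chi(x,y)\,\chi(x,-y).\tag{2}$$
The quantity $r(x)$ is comparable both to the norm of the spherical derivative of $f$ at $x$ and to the distance from $x$ to the critical points. In particular $d\lesssim r$ on $\overline A$. A point of $\overline A$ where $r$ is small is close to a critical point on a Siegel boundary.

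On each $\partial\Delta_i$, let $\mu$ be the harmonic measure of $\Delta_i$ seen from its fixed point. On a Siegel boundary, the Riemann map conjugates $f$ to a rotation. So $f$ acts there as a quasisymmetric homeomorphism preserving $\mu$. We also write $\mu$ for the periodic lift of this measure to $\partial S$.

By (C), the Riemann maps of the $\Delta_i$ and the uniformization of $A$ by a round annulus are restrictions of quasisymmetric maps of the sphere. This gives the following standard facts, in which $\zeta\in S$ and $z=\Pi\zeta$.

**(Q1)** The measure $\mu$ is doubling. More precisely, there is $p\ge1$ such that
$$\mu(B(z,\varrho))\lesssim\Big(\frac{\varrho}{d(z)}\Big)^p\mu\big(B(z,2d(z))\big)\qquad\text{for }\varrho\ge d(z),$$
$$\Big(\frac{|I'|}{|I|}\Big)^{1/p}\lesssim\frac{\mu(I')}{\mu(I)}\lesssim\Big(\frac{|I'|}{|I|}\Big)^{p}\qquad\text{for intervals }I\subset I'\subset\partial S.$$

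**(Q2)** For fixed $L$, the set $\Pi\big(\overline S\cap B(\zeta,L\delta(\zeta))\big)$ has diameter $\lesssim d(z)$. For $L$ large enough, it contains $\overline A\cap B(z,2d(z))$. Hence, by doubling,
$$\mu\big(B(\zeta,2\delta(\zeta))\big)\asymp\mu\big(B(z,2d(z))\big).$$

**(Q3)** Points $x,y\in A$ with $\chi(x,y)\lesssim\min(d(x),d(y))$ are at bounded hyperbolic distance in $A$.

Also, by Koebe's theorem, the hyperbolic densities of $A$ and $S$ are comparable to $1/d$ and $1/\delta$.

Let $\Gamma=A\cap f^{-1}(\partial A)$. For each Siegel disk $\Delta_i$, with critical point $c_i$, this set contains the curve $(-\partial\Delta_i)\setminus\{c_i\}$. Its only other part is an equipotential, in the polynomial case. The next lemma says that $\Gamma$ approaches $\partial A$ non-tangentially.

**Lemma 4.** *For $y\in\Gamma$ we have $d(y)\gtrsim r(y)$.*

*Proof.* By compactness, it suffices to consider $y\in-\partial\Delta_i$ close to $c_i$. We may also assume $d(y)\le r(y)/2$. Choose $x\in\partial\Delta_i$ with $\chi(x,y)=d(y)$. The points $-y,x,c_i$ lie on $\partial\Delta_i$, and
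$$\chi(-y,x)\asymp r(y)\asymp\chi(-y,c_i).$$
Since $f$ is quasisymmetric on $\partial\Delta_i$ and $f(-y)=f(y)$, we get $\chi(fy,fx)\asymp\chi(fy,fc_i)$. By (2), this says $d(y)r(y)\asymp r(y)^2$. ∎

### 4.2. The weight

Let $\omega(\zeta,\cdot)$ be harmonic measure in $S$. Call a compact interval $I\subset\partial S$ *visible from* $\zeta$ if $\omega(\zeta,I)\ge1/4$. Define
$$m(\zeta)=\inf\{\mu(I): I\text{ is visible from }\zeta\}.$$

**Lemma 5.** *The infimum is attained by an interval in $B(\zeta,L\delta(\zeta))$, where $L$ is a constant. With $z=\Pi\zeta$,*
$$m(\zeta)\asymp\mu\big(B(z,2d(z))\big),\qquad\delta(\zeta)^p\lesssim m(\zeta)\lesssim\delta(\zeta)^{1/p}.\tag{3}$$

*Proof.* Write $\delta=\delta(\zeta)$ and $M=\mu(B(\zeta,2\delta))$. Comparison with a half-plane and with a half-disk gives
$$\omega(\zeta,I)\le\frac{|I|}{\pi\delta},\qquad\omega\big(\zeta,\partial S\setminus B(\zeta,7\delta)\big)\le\frac4\pi\arctan\frac16<\frac14 .$$
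So one of the at most two intervals of $\partial S\cap\overline{B}(\zeta,7\delta)$ is visible. By (Q1), $m(\zeta)\lesssim M$. (If the ball reaches the farther boundary line, then $\delta\asymp1\asymp M$.)

The same estimates show that every visible $I$ meets $B(\zeta,7\delta)$ and has length at least $\delta/2$. By (Q1),
$$\mu(I)\gtrsim(|I|/\delta)^{1/p}M.$$
Thus $m(\zeta)\asymp M$, and nearly minimizing intervals have length $\lesssim\delta$. By compactness a minimizer exists, and it lies in $B(\zeta,L\delta)$. Finally, (Q2) and (Q1) give (3). ∎

### 4.3. The one-step inequality

Let $\|g'(\zeta)\|$ be the norm of the derivative in the hyperbolic metric of $S$. It is positive, and it is at most $1$ by the Schwarz lemma.

**Theorem 6.** *There is $0<\alpha\le1/p$ such that*
$$\|g'(\zeta)\|\;m(g\zeta)^\alpha\le m(\zeta)^\alpha\qquad\text{for all }\zeta\in S.$$
*That is, $g$ does not expand the hyperbolic metric multiplied by $m^\alpha$.*

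The proof is a dichotomy. Close to a Siegel boundary, relative to the distance from the critical point, the weight does not increase. Everywhere else, there is enough hyperbolic contraction to pay for any increase.

*Proof.* Put
$$z=\Pi\zeta,\qquad w=\Pi g\zeta,\qquad r=r(w),\qquad s=\|g'(\zeta)\|,$$
so that $f(w)=z$. Apply (2) to $w$ and a nearest point of $\partial A$, whose image is not in $A$. This gives the first estimate below. The second follows from the comparisons for the hyperbolic density and for the derivative of $f$:
$$d(z)\lesssim r\,d(w),\qquad s\asymp\frac{d(z)}{r\,d(w)}.\tag{4}$$
We fix a small $\varepsilon>0$ in the course of Case 1.

**Case 1: $d(w)\le\varepsilon r$.** We show that $m(g\zeta)\le m(\zeta)$. Since $s\le1$, this gives the inequality for every $\alpha>0$.

Let $I\subset B(\zeta,L\delta(\zeta))$ be a minimizing interval from Lemma 5, and put
$$Y=\Pi g\big(\overline S\cap B(\zeta,L\delta(\zeta))\big).$$
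This set is connected and contains $w$. By (Q2) and (4), $\operatorname{diam}f(Y)\lesssim d(z)\lesssim\varepsilon r^2$. So by (2), with $C$ independent of $\varepsilon$,
$$\chi(y,w)\,\chi(y,-w)\le C\varepsilon r^2\qquad(y\in Y).$$
If $C\varepsilon<1/4$, then no $y\in Y$ has $\chi(y,w)=r/2$, since such a point would have $\chi(y,-w)\ge r/2$. By connectedness, every $y\in Y$ has $\chi(y,w)<r/2$. Hence $\chi(y,-w)>r/2$, and so $\chi(y,w)\le2C\varepsilon r$. Therefore
$$d(y)\le(1+2C)\varepsilon r,\qquad r(y)\ge(1-4C\varepsilon)r\qquad(y\in Y).$$
Fix $\varepsilon$ so small that, by Lemma 4, these inequalities force $Y\cap\Gamma=\emptyset$.

The connected set $\Pi g(I)$ lies in $Y\cap f^{-1}(\partial A)$. It therefore lies in $\partial A\cap f^{-1}(\partial A)$, and so in a Siegel boundary. There $f$ is a homeomorphism preserving $\mu$. Hence $g$ maps $I$ homeomorphically onto an interval $g(I)\subset\partial S$, and $\mu(g(I))=\mu(I)$.

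The bounded nonnegative harmonic function $\omega(g(\cdot),g(I))$ tends to $1$ at interior points of $I$. By the maximum principle,
$$\omega(g\zeta,g(I))\ge\omega(\zeta,I)\ge1/4 .$$
So $g(I)$ is visible from $g\zeta$, and $m(g\zeta)\le\mu(g(I))=m(\zeta)$.

**Case 2: $d(w)>\varepsilon r$.** Now $d(w)\asymp r$, so $s\asymp d(z)/r^2$ by (4).

First we show that $s\le s_0$ for a constant $s_0<1$. There is $y\in\Gamma$ with $\chi(y,w)\lesssim r\asymp r(y)$. Indeed, if $w$ is close to a critical point $c_i$, take $y\in-\partial\Delta_i$ with $\chi(y,c_i)=\chi(w,c_i)$. Otherwise take a point of $\Gamma$ chosen once and for all.

By Lemma 4 and (Q3), $y$ is at bounded hyperbolic distance from $w$. Since $f(y)\notin A$, the set $g(S)$ contains no lift of $y$. So $g(S)$ omits a point at bounded hyperbolic distance from $g\zeta$. Comparing the hyperbolic metrics of a disk and a punctured disk, the Schwarz lemma gives $s\le s_0<1$.

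Next we bound the weight. By (2), $f$ maps $B(w,2d(w))$ into $B(z,Cr^2)$ for a constant $C$, which we take large enough that $Cr^2\ge d(z)$. If $r$ is small, the first ball meets $\partial A$ only in a Siegel boundary, where $f$ preserves $\mu$. If $r$ is not small, we enlarge $C$ so that the second ball is the whole sphere. In both cases, (3) and (Q1) give
$$m(g\zeta)\asymp\mu\big(B(w,2d(w))\big)\le\mu\big(B(z,Cr^2)\big)\lesssim\Big(\frac{r^2}{d(z)}\Big)^pm(\zeta)\asymp s^{-p}\,m(\zeta).$$

Thus $m(g\zeta)\le C's^{-p}m(\zeta)$ for a constant $C'$. Choose $a\ge0$ with $C'\le s_0^{-a}$. Since $s\le s_0$, we get $m(g\zeta)\le s^{-(p+a)}m(\zeta)$. This is the assertion with $\alpha=1/(p+a)$. ∎

### 4.4. Shrinking and local connectivity

**Corollary 7.** *The iterates $g^n$ are uniformly Hölder on subsets of $\overline S$ of diameter at most $1$. For every $L>0$,*
$$\varepsilon_n(L):=\sup\{|g^n\zeta-g^n\zeta'|:\ \zeta,\zeta'\in\overline S,\ |\zeta-\zeta'|\le L\}\longrightarrow0 .$$

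*Proof.* By (3), $\delta\lesssim m^{1/p}\lesssim m^\alpha$. Iterating Theorem 6 gives, uniformly in $n$,
$$|(g^n)'(\zeta)|\asymp\|(g^n)'(\zeta)\|\frac{\delta(g^n\zeta)}{\delta(\zeta)}\lesssim\|(g^n)'(\zeta)\|\frac{m(g^n\zeta)^\alpha}{\delta(\zeta)}\le\frac{m(\zeta)^\alpha}{\delta(\zeta)}\lesssim\delta(\zeta)^{\alpha/p-1}.$$
Join two points at a small distance $t$ by moving a distance $t$ into the strip, then across, then back. Integrating along this path shows that their images under $g^n$ are at distance $\lesssim t^{\alpha/p}$. This proves the first assertion.

Suppose the second fails. By Arzelà–Ascoli, there are $n_j\to\infty$ and integers $a_j,b_j$ such that
$$u_j(\zeta)=g^{n_j}(\zeta+a_j)-b_j$$
converges, uniformly on compact subsets of $\overline S$, to a nonconstant map $u$. This map is holomorphic and open on $S$.

Choose $\zeta_0\in S$ over a point of the Julia set, for example a noncritical point of $-\partial\Delta_1$. Then $\Pi u(\zeta_0)$ is in the Julia set, which is closed and backward invariant. By Hurwitz's theorem, some neighborhood $V$ of $u(\zeta_0)$ lies in $u_j(S)$ for all large $j$. Hence $f^{n_j}(\Pi V)\subset A$. Since $f^{-1}(A)\subset A$, every iterate of $f$ maps $\Pi V$ into $A$. By Montel's theorem $\Pi V$ lies in the Fatou set, a contradiction. ∎

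**Corollary 8** (Petersen). *For $\theta$ of bounded type, the filled Julia set $K$ of $f_\theta$ is locally connected. Its interior is the union of the iterated preimages of the Siegel disk.*

*Proof.* Take $f=f_\theta$. Let $a_k$ be the supremum of the diameters of lifts of external ray segments running from $\partial\Delta_2$ to $f^{-k}(\partial\Delta_2)$. Compactness gives $a_1<\infty$, and Lemma 3(a),(c) gives
$$a_{k+1}\le a_1+\tfrac12a_k+C.$$
So the parts of the external rays in $\overline A$ have lifts of diameter at most some $L$.

By Lemma 3(c), their parts in $f^{-n}(\overline A)$ have lifts of diameter at most $\varepsilon_n(L)\to0$. The rays therefore land uniformly in the angle. The inverse Böttcher map extends continuously to the unit circle, and $K$ and $\partial K$ are locally connected.

Suppose the orbit of $x\in K$ never meets $\overline\Delta_1$. Then for each $n$ we can write $x=\Pi g^n(\zeta_n)$. Move $\zeta_n$ vertically to a point $\zeta_n'$ over $\partial\Delta_2$. The points $\Pi g^n(\zeta_n')$ lie outside $K$ and tend to $x$ by Corollary 7, so $x\in\partial K$. The iterated preimages of $\partial\Delta_1$ also lie in the Julia set $\partial K$. This proves the second assertion. ∎

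## 5. Proof of Theorem 1

Add a circle of directions at infinity to the plane of each $f_i$, and glue the two circles by $t\leftrightarrow-t$. We obtain a sphere $\Sigma$ with an equator $E$. The two polynomials define a branched covering $G:\Sigma\to\Sigma$ of degree two, the *formal mating*, which doubles angles on $E$.

Let $R_t$ be the closed arc that runs from $\gamma_1(t)$ along an external ray to $E$, and then along an external ray to $\gamma_2(-t)$. We call these arcs *rays*. By Corollary 8 they depend continuously on $t$, and they cover the complement of $\operatorname{int}K_1\cup\operatorname{int}K_2$. Distinct rays can meet only at endpoints, and $G(R_t)=R_{2t}$.

Let $D_i$ be the Siegel disk of $f_i$, and put $D=D_1\cup D_2$. Apply §3 to $(F,\Delta_1,\Delta_2)$ and to $(G,D_1,D_2)$, with the same strip $S$ and with $\Pi_F$ holomorphic. This gives maps $\Pi_F,g_F$ and $\Pi_G,g_G$. From now on, $\varepsilon_n$ refers to $g_F$.

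The Riemann maps of the Siegel disks give a homeomorphism $\phi:\overline D\to\overline\Delta_1\cup\overline\Delta_2$ which maps $D_i$ conformally onto $\Delta_i$ and conjugates $G$ to $F$. Adjusting by rotations, we make $\phi$ send critical points to critical points.

### Step 1. Choosing a lift of $\phi$

Fix a boundary line $\Lambda$ of $S$. For $f=F$ or $G$, the map $f$ is a homeomorphism without fixed points of the Siegel boundary covered by $\Lambda$. Let $\tau_f:\Lambda\to\Lambda$ be the lift of its inverse with $0<\tau_f(\zeta)-\zeta<1$.

The lifts of the critical value cut $\Lambda$ into closed unit intervals. On each of them, $\Pi_fg_f=\pm\Pi_f\tau_f$ with constant sign, and by (1) the signs alternate. So on one such interval $I$ we have $g_f=\tau_f+j$ with $j\in\mathbb Z$. By (1) again,
$$g_f=\tau_f\quad\text{on }I_f:=I+2j .$$

Let $\Phi:\Lambda\to\Lambda$ be the lift of $\phi$ that takes $I_G$ to $I_F$. It is increasing and commutes with translation by $1$, so $\Phi\tau_G=\tau_F\Phi$. Consequently
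$$\Phi g_G=g_F\Phi\ \text{ on }I_G,\qquad\text{and }g_G(I_G)\text{ is a unit interval of }\Lambda.\tag{5}$$
Doing this for both lines defines $\Phi$ on $\partial S$.

### Step 2. Pulling back

Let $\mathcal H$ be the set of homeomorphisms $h:\Sigma\to\widehat{\mathbb C}$ which equal $\phi$ on $\overline D$ and have a lift $H:\overline S\to\overline S$ equal to $\Phi$ on $\partial S$. Here $\Pi_FH=h\Pi_G$. Such a lift commutes with translation by $1$. The set $\mathcal H$ is nonempty, since we can extend $\Phi$ linearly along vertical segments.

**Claim.** *For $h\in\mathcal H$ there is $h^*\in\mathcal H$, with lift $H^*$, such that $Fh^*=hG$ and $H^*g_G=g_FH$.*

Since $h$ matches the critical values of $G$ and $F$, there is a homeomorphism $h^*$ with $Fh^*=hG$. It is unique up to sign, that is, up to the deck involution of $F$. Both $h^*\Pi_Gg_G$ and $\Pi_Fg_FH$ lift $h\Pi_G$ through $F$. Choose the sign so that they agree on $S$, and hence on $\overline S$.

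By (5), $h^*=\phi$ on $\partial D$. On each $D_i$ we have $Fh^*=F\phi$, so $h^*=\pm\phi$ with constant sign. The boundary values show that the sign is $+$.

Thus $h^*$ maps annulus to annulus, and it has a lift with $H^*g_G=g_FH$. By (5), $H^*=\Phi$ on an interval of each boundary line. Both maps lift $\phi$, so they agree on all of $\partial S$. This proves the claim.

Choose $h_0\in\mathcal H$ and put $h_{n+1}=h_n^*$, with lifts $H_n$. Then
$$F^nh_{n+k}=h_kG^n,\qquad H_{n+k}\,g_G^n=g_F^nH_k .\tag{6}$$

### Step 3. Convergence

All the $H_k$ agree on $\partial S$. By (6) and Lemma 3(c), it follows that $H_{n+k}=H_n$ on
$$g_G^n(\partial S)=\Pi_G^{-1}(G^{-n}(\partial D)).$$
In particular $h_{n+k}=h_n$ on $G^{-n}(\partial D)$.

We show by induction that $h_{n+1}=h_n$ on $G^{-n}(D)$. This holds for $n=0$. For $n\ge1$, let $W$ be a component of $G^{-n}(D)$. The inductive hypothesis gives
$$Fh_{n+1}=h_nG=h_{n-1}G=Fh_n\quad\text{on }W.$$
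The set $h_n(W)\subset F^{-n}(\Delta_1\cup\Delta_2)$ contains no critical point, so $h_{n+1}=\pm h_n$ on $W$ with constant sign. Agreement on $\partial W$ shows that the sign is $+$. Since the sets $G^{-n}(D)$ increase, we obtain
$$h_{n+k}=h_n\quad\text{on }G^{-n}(\overline D).\tag{7}$$

So $H_{n+k}-H_n$ is integer-valued on the relatively open set $\overline S\setminus g_G^n(\overline S)=\Pi_G^{-1}(G^{-n}(D))$. It is continuous and vanishes on the frontier of this set, so it vanishes on the set. By (6), in the supremum norm on $\overline S$,
$$\|H_{n+k}-H_n\|_\infty=\|g_F^nH_k-g_F^nH_0\|_\infty .\tag{8}$$

Taking $n=1$ and using Lemma 3(a) gives
$$\|H_{k+1}-H_0\|_\infty\le\|H_1-H_0\|_\infty+\tfrac12\|H_k-H_0\|_\infty+C.$$
Hence $\|H_k-H_0\|_\infty\le L$ for some $L$ and all $k$. Now (8) and Corollary 7 give
$$\|H_{n+k}-H_n\|_\infty\le\varepsilon_n(L)\longrightarrow0 .$$

Thus $H_n$ and $h_n$ converge uniformly, to maps that we now call $H$ and $h$. The map $h:\Sigma\to\widehat{\mathbb C}$ is a continuous surjection, and
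$$Fh=hG,\qquad Hg_G=g_FH,\qquad H(\zeta+1)=H(\zeta)+1.$$
In particular $H-\mathrm{id}$ is bounded.

On $G^{-n}(D)$ we have $h=h_n$ and $F^nh=\phi G^n$, by (6) and (7). By Corollary 8, $h$ is therefore injective and holomorphic on $\operatorname{int}K_1\cup\operatorname{int}K_2$.

### Step 4. Three facts about the fibers

**(i) The map $h$ is constant on each ray.**

By compactness, the lifts of the rays have uniformly bounded diameter. Their $H$-images therefore have diameter at most some $L$. By Lemma 3(c), and continuity at the endpoints, a lift of $R_t$ has the form $g_G^n(\widetilde R)$, where $\widetilde R$ is a lift of $R_{2^nt}$. Its $H$-image is $g_F^n(H\widetilde R)$. This has diameter at most $\varepsilon_n(L)$ for every $n$, so it is a point.

**(ii) Each fiber $h^{-1}(q)$ is connected.**

Put $e_n=\sup\chi(h,h_n)$. Then
$$h^{-1}(q)\subset h_n^{-1}\big(\overline B(q,e_n)\big)\subset h^{-1}\big(\overline B(q,2e_n)\big).$$
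The middle sets are connected. They contain the compact fiber and eventually lie in any given neighborhood of it. So the fiber is connected.

**(iii) Each fiber meets $E$ in a finite set.**

First suppose that the forward orbit of $q$, including $q$, contains no critical point. Assume that $h(x)=h(y)=q$ for distinct $x,y\in E$. Since $H$ commutes with integer translations, we can choose lifts $\xi,\eta$ of $x,y$ with $H\xi=H\eta$.

Apply Lemma 3(c) $n$ times to the arc of the line $\Pi_G^{-1}(E)$ between $\xi$ and $\eta$. It is the $g_G^n$-image of an arc of the same line with $2^n$ times the angular length. The endpoints $\xi_n,\eta_n$ of that arc satisfy $|\xi_n-\eta_n|\to\infty$. On the other hand,
$$g_F^n(H\xi_n)=H\xi=H\eta=g_F^n(H\eta_n).$$
Applying Lemma 3(b) $n$ times gives $H\xi_n=H\eta_n$. This contradicts the boundedness of $H-\mathrm{id}$. So $h^{-1}(q)\cap E$ has at most one point.

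Now let $q$ be arbitrary. Neither critical point of $F$ is periodic, so the preceding case applies to $F^n(q)$ for some $n$. The map $G^n$ is finite-to-one and sends $h^{-1}(q)\cap E$ into $h^{-1}(F^nq)\cap E$. Hence $h^{-1}(q)\cap E$ is finite.

### Step 5. Conclusion

Suppose a fiber of $h$ contains a point of $\operatorname{int}K_1\cup\operatorname{int}K_2$. This point is isolated in the fiber, because $h$ is injective near it. By (ii), it is the whole fiber.

Every other fiber is a union of rays by (i). The union is finite by (iii) and connected by (ii). Rays meet only at endpoints, so all endpoints of these rays are equivalent under $\sim$. Conversely, (i) shows that equivalent points have the same image.

Thus each fiber of $h$ meets $K_1\sqcup K_2$ in exactly one equivalence class, and $h$ induces a continuous bijection $X\to\widehat{\mathbb C}$. Since $X$ is compact and the sphere is Hausdorff, this bijection is a homeomorphism. By Step 3 it is conformal on the interiors of $K_1$ and $K_2$, and it conjugates the induced map to $F$. Uniqueness was proved in §2. ∎
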